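\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\Eb}{\overline{E}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcounter{ex}
\newcommand{\ex}[1]{\refstepcounter{ex}\medskip\noindent{\bf Example \arabic{ex}}. \label{#1}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Sharp Bernstein type theorems for exponential sums\\[0.5ex]
with arbitrary real exponents}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{\bf Abstract}

\noindent
Let $f(t)=a_0+a_1e^{\lam_1t}+\dots+a_ne^{\lam_nt}$, where the coefficients and the exponents are arbitrary real numbers. We prove that if $|f|\le1$ on $[a,b]$, then
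$|f'(y)|\le (n/d)\sqrt{1-f(y)^2}$, where $d$ is the distance from $y\in(a,b)$ to the nearer endpoint. The constant $n$ is best possible for every $n$. The supremum of $d\,|f'(y)|$ lies between $n-2$ and $n$ at every point $y$, and equals $n$ at the midpoint when $n$ is odd. This determines the sharp constant in the problem of Schmidt and Lorentz, for which Borwein and Erd\'elyi obtained the bounds $(n-1)/(e-1)$ and $2n-1$. We also find the exact exponential rate of growth of such sums off the real axis, and asymptotically exact constants for all derivatives, for all $L^p$ norms, and for sums of shifted Gaussians.

\bigskip\noindent
{\bf Keywords}: exponential sums, Bernstein inequality, Nikolskii inequality, Laplace transform, well-projected measure, logarithmic potential.
\end{quote}

\tableofcontents

\section{Introduction}

An exponential sum of order $n\ge1$ is a function
\begin{equation}\label{En}
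 f(t)=a_0+\sum_{j=1}^n a_je^{\lam_jt},\qquad a_j,\lam_j\in\RR,
\end{equation}
that is, the Laplace transform of a real measure with $n+1$ atoms, one of them at the origin. The set of all such functions is denoted $E_n$. Since the exponents are free, $E_n$ is not a linear space. It is one of the basic families of nonlinear approximation theory \cite{Braess}.

Given $a<y<b$, put
\begin{equation}\label{K1}
 d=\min(y-a,\,b-y),\qquad
 K_1(n,y)=\sup_{0\ne f\in E_n}\frac{|f'(y)|}{\max_{[a,b]}|f|}.
\end{equation}
This paper is concerned with the size of $K_1$ and of related constants.

That $K_1$ is finite, with $dK_1\le C(n)$, is a theorem of Schmidt \cite{Schmidt}. Lorentz \cite{Lorentz} showed that one can take $C(n)=n^{O(\log n)}$ and conjectured linear growth. Borwein and Erd\'elyi \cite{BE96} proved the conjecture in the form
\begin{equation}\label{BE}
 \frac{n-1}{e-1}\;\le\; d\,K_1(n,y)\;\le\;2n-1 .
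\end{equation}
They solved the extremal problem at the midpoint exactly when the exponents come in pairs $\pm\lam_j$, and passed from a general sum to its odd part. This doubles the number of exponents. The two sides of (\ref{BE}) differ by a factor of more than $3.4$, and we know of no later improvement of either. We prove that
\begin{equation}\label{main}
 n-2\;\le\; d\,K_1(n,y)\;\le\;n,
\end{equation}
with equality on the right if $n$ is odd and $y$ is the midpoint. Thus the best constant in Lorentz's conjecture is $1$.

\smallskip
The contents are as follows.

\smallskip
In Sect.~\ref{sec:real} we prove Theorem~\ref{thm:BS}: at the centre of an interval, the Bernstein--Szeg\H{o} inequality for algebraic polynomials of degree $n$ holds on the whole of $E_n$ with the same constant. Together with examples, it yields (\ref{main}), which is Theorem~\ref{thm:K1}.

The proof has a feature in common with the paper of Merzon and Sadov \cite{MS} on the Laplace transform along curves. They call a measure $\mu$ in the plane {\em well-projected} if
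\begin{equation}\label{wp}
 \mu(B)\le k_x|B_x|+k_y|B_y|
\end{equation}
for all Borel sets $B$, where $B_x$, $B_y$ are the projections of $B$ on the axes. For a union of monotone arcs the constants are given by the multiplicities of the projections. Estimates of Poisson integrals that use only (\ref{wp}) are therefore uniform over large classes of curves. We need uniformity over all exponents, and we consider the curve $\theta=\arccos f(t)$. Whatever the exponents are, it covers the $\theta$-axis at most $n$ times, so the measure $|d\theta|/\pi$ on it is well-projected with constants $0$ and $n/\pi$. The quantity to be estimated is the density of this measure with respect to $dt$. The theorems of \cite{MS} are not used. Their place is taken by a convexity property of the potential of the measure, which comes from Lemma~\ref{lem:div}: an exponential sum with enough real zeros is a polynomial times the Laplace transform of a positive measure.

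Section~\ref{sec:vert} deals with the values of $f$ on vertical lines. Theorem~\ref{thm:vert} is the analog for $E_n$ of Bernstein's lemma on the growth of polynomials. It gives the exact exponential rate at every point of the strip $a<\Re z<b$.

Section~\ref{sec:app} contains applications. Theorem~\ref{thm:limit} gives the exact asymptotics of the best constant in the estimate of $f^{(k)}(y)$ by the $L^p[a,b]$ norm, for all $k\ge0$ and $0<p\le\infty$. Earlier bounds of this kind \cite{BE00,BE06,E17} identify the order of magnitude. Theorem~\ref{thm:Lp} replaces $2n-1$ by $n$ in Erd\'elyi's $L^p$ version \cite{E00} of (\ref{BE}). Theorem~\ref{thm:gauss} finds the asymptotically best constant in his inequality for shifted Gaussians \cite{E06}.

\smallskip
The remaining tools are classical. The proof of Lemma~\ref{lem:div} is Laguerre's argument for the rule of signs \cite[Part~V]{PS}, and its conclusion is familiar as the positivity of exponential B-splines. For a polynomial $f$, our measure is a multiple of the equilibrium measure of $f^{-1}([-1,1])$ when this set is real. The link between equilibrium densities and Bernstein's inequality is due to Baran \cite{Baran} and Totik \cite{Totik}. The examples are analysed by Sonin's method \cite[\S~7.31]{Szego}. Passing to entire functions of exponential type, as in Sect.~\ref{sec:app}, is a standard method for polynomials; see \cite{LL,GT,Gorbachev}.

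\subsection*{Notation and conventions}

\noindent{\em Constants}\\
The symbols $K_1,\dots,K_5$ denote best constants and keep their meaning throughout. Other constants are denoted $C$, with a subscript showing a dependence when it matters.

\medskip\noindent{\em Norms}\\
We write $\|f\|_I$ for the supremum of $|f|$ on $I$, and $\|g\|_p$ for the (quasi)norm in $L^p(\RR)$.

\medskip\noindent{\em Spaces}\\
For a finite set $A\subset\RR$, $E(A)$ is the real span of the functions $e^{\lam t}$, $\lam\in A$. So $E_n$ is the union of the spaces $E(A)$ with $\#A=n+1$ and $0\in A$. By $\Eb_n$ we denote the closure of $E_n$ under locally uniform convergence in $\CC$. Both classes are invariant under real affine changes of variable. Our inequalities on finite intervals pass from $E_n$ to $\Eb_n$, so the best constants are the same for the two classes. Replacing $P(t)$ by $P((e^{\eps t}-1)/\eps)$ and letting $\eps\to0$, we see that
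\begin{equation}\label{closure}
 e^{\lam t}P(t)\in\Eb_n\quad\mbox{if $\lam\in\RR$ and $P$ is a real polynomial, $\deg P\le n-1$.}
\end{equation}

\noindent{\em Green's function}\\
We put $\gamma(z)=\log|z+\sqrt{z^2-1}|$, with the branch for which $\gamma\ge0$. Then $\gamma(i\eta)=\arsinh|\eta|\le|\eta|$. Bernstein's lemma states that a polynomial $R$ of degree at most $m$ satisfies
\begin{equation}\label{BW}
 |R(z)|\le e^{m\gamma(z)}\|R\|_{[-1,1]},\qquad z\in\CC .
\end{equation}

\section{Bernstein type theorems for exponential sums on an interval}
\label{sec:real}

\subsection{The first derivative}

\begin{thm}\label{thm:BS}
(a) For any $f\in E_n$, $y\in\RR$ and $d>0$,
\begin{equation}\label{BS}
 |f'(y)|\le\frac nd\,\Big(\|f\|_{[y-d,\,y+d]}^2-f(y)^2\Big)^{1/2}.
\end{equation}
(b) For no $n$ can the factor $n$ in (\ref{BS}) be replaced by a smaller number.
\end{thm}

\begin{thm}\label{thm:K1}
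(a) The inequalities (\ref{main}) hold for all $n\ge1$ and all $a<y<b$.\\
(b) If $y=(a+b)/2$, then $dK_1(n,y)=n$ for odd $n$, and $dK_1(n,y)\ge n-2/(3n)$ for even $n$.
\end{thm}

Theorem~\ref{thm:BS}(a) is proved in Sections~\ref{sec:div} and \ref{sec:proj}. It implies the upper bound in Theorem~\ref{thm:K1}. The lower bounds are proved in Sect.~\ref{sec:ex}.

\medskip\noindent{\bf Remarks}.
1. For a fixed $n$ we do not know the exact value of $K_1$ except in the case described in (b). By (a), $dK_1(n,y)/n\to1$ uniformly in $a$, $y$, $b$.

2. The bound $|f'(y)|\le(n/d)\|f\|_{[y-d,\,y+d]}$ remains true for complex coefficients: apply it to $\Re(e^{i\alpha}f)$ with a suitable $\alpha$.

3. Let $P$ be a polynomial of any degree with at most $n$ nonconstant monomials. The substitution $x=e^t$ gives
$|P'(x)|\le n\,\|P\|_{[0,1]}/(x\log(1/x))$ for $0<x<1$.

\subsection{Division by the real zeros}
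\label{sec:div}

\begin{lem}\label{lem:div}
Let $\#A=n+1$ and $0\ne f\in E(A)$. Then $f$ has at most $n$ real zeros, counted with multiplicity. Denote them $x_1,\dots,x_m$. If $m\ge n-1$, then
\begin{equation}\label{fact}
 f(z)=\pm h(z)\prod_{k=1}^m(z-x_k),\qquad h(z)=\int e^{sz}\,d\sigma(s),
\end{equation}
where $\sigma$ is a nonzero positive measure with compact support. Consequently,
\begin{equation}\label{h}
 h(t)h(-t)\ge h(0)^2,\qquad |h(i\eta)|\le h(0)\qquad(t,\eta\in\RR).
\end{equation}
\end{lem}

\pf
For a nonzero real measure $\mu$ with compact support, let $V(\mu)$ be the supremum of the numbers $v$ for which there are Borel sets $B_0,\dots,B_v$, each lying to the left of the next, whose measures are nonzero and alternate in sign. Multiplication of $\mu$ by a positive continuous function does not change $V(\mu)$.

Suppose $M(z)=\int e^{sz}\,d\mu(s)$ vanishes at a real point $x$. Then the function
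$\Phi(s)=\int_{(-\infty,s]}e^{xr}\,d\mu(r)$ has compact support, and integration by parts gives
$$
 \frac{M(z)}{z-x}=\int e^{sz}\,d\tilde\mu(s),\qquad d\tilde\mu(s)=-e^{-xs}\Phi(s)\,ds .
$$
If $\Phi$ takes nonzero values of alternating signs at $v+1$ points, then its increments over the $v+2$ intervals into which these points cut the line also alternate in sign. Hence $V(\tilde\mu)\le V(\mu)-1$.

The function $f$ is the transform of an atomic measure $\mu_0$, and $V(\mu_0)\le n$ is the number of sign changes in the sequence of its nonzero coefficients, ordered by the exponents. Dividing by the real zeros one at a time, we obtain measures $\mu_1,\mu_2,\dots$ with $0\le V(\mu_k)\le V(\mu_0)-k$. Therefore $m\le V(\mu_0)\le n$.

Near $-\infty$ and $+\infty$ the sign of $f$ is that of its first and last nonzero coefficient, respectively. So $m$ and $V(\mu_0)$ have the same parity. If $m\ge n-1$, this forces $V(\mu_0)=m$ and $V(\mu_m)=0$. The measure $\mu_m$ either has finite support or has a right-continuous density, so it is of one sign. This proves (\ref{fact}). The first inequality in (\ref{h}) follows by Cauchy--Schwarz and the second by the triangle inequality.
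\eop

The next lemma, a variant of Chebyshev's alternation argument, will supply the zeros that Lemma~\ref{lem:div} requires.

\begin{lem}\label{lem:alt}
Let $\#A=n+1$, $f\in E(A)$ and $f'(0)\ne0$. There is $F\in E(A)$ such that
$$
 F(0)=f(0),\qquad F'(0)=f'(0),\qquad \|F\|_{[-1,1]}\le\|f\|_{[-1,1]},
$$
and the equation $F(t)=c$ has at least $n-1$ real solutions whenever $|c|<\|F\|_{[-1,1]}$.
\end{lem}

\pf
Among the elements of $E(A)$ with the prescribed value and derivative at $0$, let $F$ have the least norm on $[-1,1]$. The set $X\subset[-1,1]$ on which $|F|$ equals its norm is finite, and $0\notin X$ because $F'(0)\ne0$. Let $F$ change sign $r$ times along $X$. By the intermediate value theorem it suffices to show that $r\ge n-1$.

Suppose $r\le n-2$. For each of the $r$ pairs of neighbouring points of $X$ at which $F$ has opposite signs, choose a nonzero point strictly between them. Take $A'\subset A$ with $\#A'=r+3$. There is a nonzero $g\in E(A')$ that vanishes at the $r$ chosen points and has $g(0)=g'(0)=0$. By Lemma~\ref{lem:div}, the chosen zeros are simple, the zero at the origin is exactly double, and there are no other real zeros. After a change of sign, $gF>0$ on $X$. Then $F-\eps g$ has a smaller norm than $F$ for small $\eps>0$, a contradiction.
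\eop

\subsection{A well-projected measure: proof of Theorem~\ref{thm:BS}(a)}
\label{sec:proj}

We may assume that $y=0$, $d=1$ and $f'(0)\ne0$. Let $f\in E(A)$, where $\#A=n+1$ and $0\in A$. It is enough to prove (\ref{BS}) for the function $F$ of Lemma~\ref{lem:alt}, normalized by $\|F\|_{[-1,1]}=1$. Note that $|F(0)|<1$. For every $c\in(-1,1)$ the function $F-c$ belongs to $E(A)$ and has $n-1$ or $n$ real zeros.

Define a measure $d\nu=\rho(t)\,dt$ on the whole real line by
\begin{equation}\label{rho}
 \rho(t)=\frac{|F'(t)|}{\pi\sqrt{1-F(t)^2}}\quad\mbox{if }|F(t)|<1,\qquad \rho(t)=0\quad\mbox{otherwise}.
\end{equation}
This is the measure $|d\theta|/\pi$ of the Introduction. We have to prove that $\pi\rho(0)\le n$.

Let $d\omega(c)=\pi^{-1}(1-c^2)^{-1/2}\,dc$ be the arcsine probability measure on $(-1,1)$. The graph of $F$ consists of finitely many strictly monotone arcs. Projecting each of them on the vertical axis, we get
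\begin{equation}\label{proj}
 \int\psi\,d\nu=\int\sum_{x:\,F(x)=c}\psi(x)\;d\omega(c)
\end{equation}
for Borel functions $\psi\ge0$, and hence for all $\psi$ whose positive part is $\nu$-integrable. The projection has multiplicity at most $n$, so
\begin{equation}\label{mass}
 \nu(\RR)\le n.
\end{equation}

Consider the symmetrized potential
\begin{equation}\label{u}
 u(z)=\int\log\left|1-\frac{z^2}{s^2}\right|\,d\nu(s),\qquad z\in\CC .
\end{equation}
The integrand does not exceed $\log(1+|z|^2/s^2)$. This majorant is $\nu$-integrable, since $\nu$ is finite and $\rho$ is continuous near $0$. By Fatou's lemma and Fubini's theorem, $u$ is subharmonic in $\CC$. By (\ref{mass}),
\begin{equation}\label{growth}
 u(z)\le 2n\log|z|+\int\log(1+s^{-2})\,d\nu(s),\qquad|z|\ge1 .
\end{equation}

\begin{lem}\label{lem:u}
We have $u(t)\le0$ for $-1\le t\le1$.
\end{lem}

\pf
Fix $t$. Let $c\in(-1,1)$ be different from $F(0)$, $F(t)$, $F(-t)$ and from the finitely many critical values of $F$. Then the real zeros of $F-c$ are simple, and Lemma~\ref{lem:div} applies to $F-c$. By (\ref{fact}) and (\ref{h}),
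$$
 \sum_{x:\,F(x)=c}\log\left|1-\frac{t^2}{x^2}\right|
 \le\log|F(t)-c|+\log|F(-t)-c|-2\log|F(0)-c| .
$$
Integrate with respect to $\omega$. By (\ref{proj}), the left-hand side gives $u(t)$. The right-hand side gives $0$, because the three values of $F$ lie in $[-1,1]$ and
$\int\log|v-c|\,d\omega(c)=-\log2$ for every $v\in[-1,1]$.
\eop

The function $u-2n\gamma$ is subharmonic in $\CC\setminus[-1,1]$ and is bounded above near infinity by (\ref{growth}). Its upper limits on $[-1,1]$ are nonpositive, by Lemma~\ref{lem:u} and the upper semicontinuity of $u$. The maximum principle gives $u\le2n\gamma$ in $\CC$. In particular, $u(i\eta)\le2n\eta$ for $\eta>0$. After the substitution $s=\eta v$ in (\ref{u}) this reads
$$
 \int_{-\infty}^\infty\log(1+v^{-2})\,\rho(\eta v)\,dv\le2n .
$$
Let $\eta\to0$. Since $\int\log(1+v^{-2})\,dv=2\pi$, Fatou's lemma yields $2\pi\rho(0)\le2n$. Part (a) of Theorem~\ref{thm:BS} is proved.
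\eop

\subsection{Examples: the lower bounds}
\label{sec:ex}

Below $T_n$ and $L_m$ are the Chebyshev and Laguerre polynomials.

\ex{ex:cheb}
For $\lam>0$ the function $q(t)=(e^{\lam t}-\cosh\lam)/\sinh\lam$ maps $[-1,1]$ onto itself. So $f=T_n\circ q$ belongs to $E_n$ and $\|f\|_{[-1,1]}=1$. Since $q(0)=-\tanh(\lam/2)$ and $q'(0)=\lam/\sinh\lam$,
$$
 |f'(0)|=n\,\frac{\lam/2}{\sinh(\lam/2)}\,\sqrt{1-f(0)^2}.
$$
For small $\lam>0$ we have $|f(0)|<1$, and letting $\lam\to0$ proves Theorem~\ref{thm:BS}(b).

If $n$ is odd, then $f(0)\to0$ and $|f'(0)|\to n$. If $n$ is even, choose $\lam$ so that $\tanh(\lam/2)=\sin(\pi/2n)$. Then $f(0)=0$, and with $s=\sinh(\lam/2)=\tan(\pi/2n)\le2/n$ we get
$$
 |f'(0)|=n\,\frac{\arsinh s}{s}\ge n\Big(1-\frac{s^2}6\Big)\ge n-\frac2{3n}.
$$
This proves Theorem~\ref{thm:K1}(b).

\medskip
For Theorem~\ref{thm:K1}(a), an affine change of variable reduces the problem to $a=0$, $y=d=1$. It is enough to find $f\in\Eb_n$ with
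\begin{equation}\label{need}
 \|f\|_{[0,\infty)}\le1,\qquad|f'(1)|\ge n-2 .
\end{equation}
There is nothing to prove for $n\le2$.

\ex{ex:small}
For $n\ge3$ the polynomial $T_n$ has a zero in $[-1/2,0]$. Write it as $2^{1-r}-1$ with $1\le r\le2$, and let $f(t)=T_n(2^{1-rt}-1)$. Since $2^r-1\le2r-1\le r^2$,
$$
 |f'(1)|=\frac{n\,r\log2}{\sqrt{2^r-1}}\ge n\log2 .
$$
This gives (\ref{need}) for $3\le n\le6$.

\ex{ex:lag}
Let $N=m+1/2$ and
\begin{equation}\label{w}
 w(t)=e^{-Nt}L_m(2Nt),\qquad\ph(t)=t\,w'(t),\qquad Q(t)=N^2t(2-t).
\end{equation}
Laguerre's differential equation \cite[\S~5.1]{Szego} takes the form
\begin{equation}\label{ode}
 t\ph'=-Qw .
\end{equation}

\begin{lem}\label{lem:S}
For every $m\ge5$ there is a function $S_m(t)=e^{-\lam_mt}P(t)$, where $P$ is a real polynomial of degree $m+1$, such that
$$
 \|S_m\|_{[0,\infty)}\le1,\qquad S_m(1)=0,\qquad S_m'(1)\ge m .
$$
Moreover, $\lam_m/m\to1$ as $m\to\infty$.
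\end{lem}

\pf
Put $H=\ph^2+Qw^2$. From (\ref{ode}),
$$
 H'=Q'w^2,\qquad (H/Q)'=-Q'\ph^2/Q^2 .
$$
The derivative $Q'$ is positive for $t<1$ and negative for $t>1$. Therefore
\begin{equation}\label{H}
 H(t)\le H(1)\quad(t>0),\qquad \frac{H(t)}{Q(t)}\ge\frac{H(1)}{N^2}\quad(0<t<2).
\end{equation}
The function $\ph$ vanishes at $0$ and at $+\infty$, so $|\ph|$ attains its maximum on $[0,\infty)$ at a critical point. There $Qw=0$ and $\ph^2=H$. Thus $\ph^2\le H(1)$ on $[0,\infty)$.

Next we find a zero of $\ph$ close to $1$. Let $\delta=(2N)^{-1/2}$ and $\kappa=\sqrt{Nm}$. On $J=[1-\delta,1+\delta]$ we have $Q\ge N^2(1-\delta^2)=\kappa^2$. The function $\ph+i\kappa w$ does not vanish for $t>0$, and a continuous branch $\alpha$ of its argument satisfies
$$
 t\alpha'=\kappa\,\frac{\ph^2+Qw^2}{\ph^2+\kappa^2w^2}\ge\kappa\quad\mbox{on }J .
$$
So the increment of $\alpha$ on $J$ is at least $\kappa\log\frac{1+\delta}{1-\delta}\ge2\kappa\delta=\sqrt{2m}>\pi$. Hence $\ph(t_0)=0$ for some $t_0\in J$. By (\ref{ode}) and (\ref{H}),
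$$
 (t_0\ph'(t_0))^2=Q(t_0)H(t_0)\ge\frac{Q(t_0)^2}{N^2}\,H(1)\ge m^2H(1).
$$
It remains to put $S_m(t)=\pm\ph(t_0t)/\sqrt{H(1)}$. Here $\lam_m=Nt_0$.
\eop

By (\ref{closure}), $S_m\in\Eb_{m+2}$. So $S_{n-2}$ satisfies (\ref{need}) for $n\ge7$, and the proof of Theorem~\ref{thm:K1} is complete.

\section{Exponential sums observed along a vertical line}
\label{sec:vert}

For $z\in\CC$ let
$$
 K_2(n,z)=\sup_{0\ne f\in E_n}\frac{|f(z)|}{\|f\|_{[a,b]}}.
$$
Single exponentials show that $K_2=\infty$ if $\Re z\notin[a,b]$. Inside the strip the growth is governed by the number $d$ from (\ref{K1}).

\begin{thm}\label{thm:vert}
(a) For any $f\in E_n$, any real $y$, $\eta$ and any $d>0$,
\begin{equation}\label{vert}
 |f(y+i\eta)|\le2\left(\frac{|\eta|+\sqrt{\eta^2+d^2}}{d}\right)^{n}\|f\|_{[y-d,\,y+d]} .
\end{equation}
(b) If $a<y<b$ and $d=\min(y-a,b-y)$, then
$$
 \lim_{n\to\infty}K_2(n,y+i\eta)^{1/n}=\frac{|\eta|+\sqrt{\eta^2+d^2}}{d}.
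$$
\end{thm}

The proof of (a) is a reduction to polynomials. We state it with a majorant, which will be needed in Sect.~\ref{sec:gauss}.

\begin{lem}\label{lem:R}
Let $W$ be a positive even continuous function on $[-d,d]$. Suppose that $\#A=n+1$, $f\in E(A)$, and $|f|<W$ on $[-d,d]$. For every $\eta\in\RR$ there is a polynomial $R$ of degree $2n$ such that
$$
 |R|\le W^2\ \mbox{ on }[-d,d],\qquad|f(i\eta)|^2\le4\,|R(i\eta)| .
$$
\end{lem}

\pf
By Lemma~\ref{lem:div}, $W^{-1}E(A)$ is a Chebyshev space on $[-d,d]$. The alternation theorem \cite[Ch.~3]{BE95} provides $T\in E(A)$ such that $|T|\le W$ on $[-d,d]$ and $T/W$ takes the values $\pm1$ alternately at $n+1$ points. Each of the functions $g_\pm=(T\pm f)/2$ satisfies $|g_\pm|\le W$ and has $n$ real zeros. Since $f=g_+-g_-$, one of them, call it $g$, satisfies $|f(i\eta)|\le2|g(i\eta)|$.

Write $g=\pm hP$ as in (\ref{fact}), where $P$ is a real polynomial of degree $n$, and put $R(z)=h(0)^2P(z)P(-z)$. By (\ref{h}),
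$$
 |R(t)|\le|g(t)g(-t)|\le W(t)^2\quad(|t|\le d),\qquad
 |g(i\eta)|^2\le h(0)^2|P(i\eta)|^2=R(i\eta).
$$
\eop

\noindent{\it Proof of Theorem~\ref{thm:vert}}.
(a) We may assume that $y=0$ and $d=1$. Apply Lemma~\ref{lem:R} with a constant $W>\|f\|_{[-1,1]}$, estimate $R(i\eta)$ by (\ref{BW}), and let $W$ decrease to $\|f\|_{[-1,1]}$.

(b) The upper bound follows from (a). For the lower bound we may assume that $a=0$, $y=d=1$ and $\eta\ne0$. Take the function $w\in\Eb_{m+1}$ from (\ref{w}), with $m=n-1$. It is classical that $|w|\le1$ on $[0,\infty)$ \cite[\S~7.21]{Szego} and that all zeros of $w$ are positive. They are also less than $2$. Indeed, if $w(t_1)=0$ with $t_1\ge2$, then multiplying (\ref{ode}) by $w/t$ and integrating by parts we would get
$\int_{t_1}^\infty t(w')^2\,dt=\int_{t_1}^\infty Qw^2\,dt/t<0$.

So $R(z)=w(1+z)w(1-z)$ is a polynomial of degree $2m$, with all zeros in $(-1,1)$ and $\|R\|_{[-1,1]}\le1$. By Stirling's formula, the modulus of its leading coefficient is
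$$
 e^{-2N}(2N)^{2m}/(m!)^2=4^me^{o(m)} .
$$
The function $\gamma-(2m)^{-1}\log|R|$ is harmonic in the complement of $[-1,1]$ in the Riemann sphere. It is nonnegative by (\ref{BW}), and its value at infinity tends to $0$ as $m\to\infty$. By Harnack's inequality its value at $i\eta$ tends to $0$ as well. Since $R(i\eta)=|w(1+i\eta)|^2$, we obtain $|w(1+i\eta)|^{1/m}\to e^{\gamma(i\eta)}$, as required.
\eop

\section{Applications}
\label{sec:app}

\subsection{Higher derivatives and integral norms}

For $0<p\le\infty$ let $B_p$ be the class of entire functions of exponential type at most $1$ that are real on $\RR$ and belong to $L^p(\RR)$. We use the following facts \cite[Ch.~6 and 11]{Boas}. We have $B_p\subset B_\infty$, and every $g\in B_\infty$ satisfies
$$
 |g(x+i\eta)|\le e^{|\eta|}\|g\|_\infty,\qquad\|g^{(k)}\|_\infty\le\|g\|_\infty .
$$
The case of equality in the last inequality gives
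\begin{equation}\label{eqcase}
 g\in B_\infty,\quad\|g\|_\infty\le1,\quad g'(0)\ge1\quad\Longrightarrow\quad g(z)=\sin z .
\end{equation}
For an integer $k\ge0$ and $a<y<b$ put
$$
 \beta(k,p)=\sup_{0\ne g\in B_p}\frac{|g^{(k)}(0)|}{\|g\|_p},\qquad
 K_3(n,k,p,y)=\sup_{0\ne f\in E_n}\frac{|f^{(k)}(y)|}{\|f\|_{L^p[a,b]}} .
$$
The constants $\beta(k,p)$ are finite. We have $\beta(k,\infty)=1$ and, by Plancherel's theorem, $\beta(k,2)=(\pi(2k+1))^{-1/2}$.

\begin{thm}\label{thm:limit}
For every $k\ge0$ and $0<p\le\infty$,
\begin{equation}\label{limit}
 \lim_{n\to\infty}(d/n)^{k+1/p}\,K_3(n,k,p,y)=\beta(k,p)
\end{equation}
uniformly in $a<y<b$, where $d=\min(y-a,b-y)$.
\end{thm}

\noindent{\bf Remark}.
For $p=\infty$ the theorem gives $K_3\sim(n/d)^k$, while $k$ applications of (\ref{BE}) give the bound $(k(2n-1)/d)^k$. For $k=0$ and $p=2$ it gives $K_3\sim(n/\pi d)^{1/2}$, to be compared with the bound $((n+1)/d)^{1/2}$ of \cite{BE06}, which also covers complex exponents.

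\medskip
The upper bound in (\ref{limit}) comes from Lemma~\ref{lem:normal} and the lower bound from Lemma~\ref{lem:approx}.

\begin{lem}\label{lem:normal}
Let $f_n\in\Eb_n$ and $\|f_n\|_{L^p[-1,1]}\le1$. Then the functions $g_n(z)=n^{-1/p}f_n(z/n)$ are locally uniformly bounded in $\CC$. Every limit $g$ of a subsequence belongs to $B_p$, and $\|g\|_p\le1$.
\end{lem}

\pf
First we show that
\begin{equation}\label{nik}
 (1-|t|)^{1/p}|f_n(t)|\le C_p\,n^{1/p},\qquad|t|<1 .
\end{equation}
We may assume that $p<\infty$ and $f_n\ne0$. Let the left-hand side be maximal at $t_0$, and put $r=1-|t_0|$, $M=|f_n(t_0)|$. Then $|f_n|\le2^{1/p}M$ for $|t-t_0|\le r/2$. By Theorem~\ref{thm:BS}, $|f_n'|\le2^{2+1/p}nM/r$ for $|t-t_0|\le r/4$. Hence $|f_n|\ge M/2$ for $|t-t_0|\le2^{-3-1/p}r/n$. Integrating $|f_n|^p$ over this interval, we get (\ref{nik}).

Fix $0<\eps<1/2$. By (\ref{nik}), $|f_n|\le C_{p,\eps}\,n^{1/p}$ on $[-1+\eps,1-\eps]$. Apply (\ref{vert}) with $y=x/n$ and $d=1-2\eps$:
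$$
 |g_n(x+i\eta)|\le2\,C_{p,\eps}\,e^{|\eta|/(1-2\eps)},\qquad|x|\le\eps n .
$$
This proves local boundedness. Since $\eps$ is arbitrary, $g$ has type at most $1$. Finally, $\|g_n\|_{L^p[-n,n]}\le1$ implies $\|g\|_p\le1$.
\eop

Apply the lemma with $p=\infty$ to the functions $S_m(1+t)\in\Eb_{m+2}$. By Lemma~\ref{lem:S} and (\ref{eqcase}), the only possible limit is the sine, so
\begin{equation}\label{sine}
 S_m(1+z/m)\to\sin z\qquad(m\to\infty).
\end{equation}
Here and below, convergence in $z$ is locally uniform in $\CC$.

\begin{lem}\label{lem:approx}
Let $\tau$ be a finite real linear combination of the functions $1$ and $\sin(\xi z+\alpha)$, where $0<\xi<1$ and $\alpha\ge0$. Let $p<\infty$, $\eps>0$, let $r>1/p$ be an integer, and put
$$
 G(z)=\tau(z)\left(\frac{\sin\eps z}{\eps z}\right)^r .
$$
For all large $l$ there are functions $F_l$, each belonging to a class $\Eb_n$ with $n\le(1+2r\eps)l$, such that
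$$
 F_l(1+z/l)\to G(z),\qquad l^{1/p}\|F_l\|_{L^p[0,\infty)}\to\|G\|_p\qquad(l\to\infty).
$$
\end{lem}

\pf
We first construct functions $f_l(t)=e^{-lt}P_l(t)$, with $\deg P_l\le l+o(l)$, that are uniformly bounded on $[0,\infty)$ and satisfy $f_l(1+z/l)\to\tau(z)$. These requirements are preserved by linear combinations, so we treat the terms of $\tau$ separately.

For $\tau=1$ take $f_l(t)=(te^{1-t})^l$. For $\tau=\sin(\xi z+\alpha)$ let $m=\lfloor\xi l\rfloor$. By (\ref{sine}), the function $S_m((1+\alpha/m)t)$ has the required limit. Its exponential factor is $e^{-\lam t}$ with $\lam=\xi l+o(l)$. Put $\mu=l-\lam$, $j=\lfloor\mu\rfloor$, and multiply this function by
$$
 t^je^{-\mu(t-1)}=(te^{1-t})^j\,e^{-(\mu-j)(t-1)} .
$$
This factor is bounded by $e$ on $[0,\infty)$ and tends to $1$ at $t=1+z/l$. The product has exponential factor $e^{-lt}$ and degree $m+1+j=l+o(l)$.

Now let $m=\lfloor\eps l\rfloor$ and
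$$
 F_l(t)=f_l(t)\left(\frac{S_m(t)}{m(t-1)}\right)^r .
$$
Since $S_m(1)=0$, this is an exponential times a polynomial of degree at most $(1+r\eps)l+o(l)$, and (\ref{closure}) applies. By (\ref{sine}), $F_l(1+z/l)\to G(z)$. Together with $|S_m|\le1$ this gives
$|F_l(1+x/l)|\le C(1+|x|)^{-r}$ for $x\ge-l$, with $C$ independent of $l$. The last assertion follows by dominated convergence.
\eop

\noindent{\it Proof of Theorem~\ref{thm:limit}}.
The quantity $d^{k+1/p}K_3$ is invariant under affine changes of variable, so let $a=0$, $y=d=1$, $b\ge2$. The upper bound will use only the norm on $[0,2]$ and the lower bound only the norm on $[0,\infty)$. This gives the uniformity.

The inequality $\limsup n^{-k-1/p}K_3\le\beta(k,p)$ follows from Lemma~\ref{lem:normal}, applied to nearly extremal functions for the interval $[0,2]$, translated by $1$.

For the lower bound with $p=\infty$, take $S_m((1+\alpha/m)t)$ with $m=n-2$, where $\alpha=0$ for odd $k$ and $\alpha=\pi/2$ for even $k$, and use (\ref{sine}).

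Let $p<\infty$. Lemma~\ref{lem:approx} with $l=\lfloor n/(1+2r\eps)\rfloor$ shows that, for $\tau\ne0$,
\begin{equation}\label{low}
 \liminf_{n\to\infty}n^{-k-1/p}K_3\ge(1+2r\eps)^{-k-1/p}\,\frac{|G^{(k)}(0)|}{\|G\|_p}.
\end{equation}
Given $0\ne g\in B_p$, we choose for $\tau$ its Lewitan polynomials. Namely, for $0<\delta<1/3$ put
$$
 g_\delta(x)=g((1-3\delta)x)\left(\frac{\sin\delta x}{\delta x}\right)^2,\qquad
 \tau_\delta(x)=\sum_{j=-\infty}^\infty g_\delta(x+\pi j/\delta).
$$
The function $g_\delta$ is integrable and has type at most $1-\delta$. By the Paley--Wiener theorem and Poisson's summation formula, $\tau_\delta$ is a trigonometric polynomial with frequencies less than $1$. The identity $\sum_j\sin^2s/(s+\pi j)^2=1$ shows that $|\tau_\delta|\le\|g\|_\infty$ on $\RR$ and that $\tau_\delta\to g$ pointwise on $\RR$ as $\delta\to0$. By Vitali's theorem the convergence is locally uniform in $\CC$.

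Hence, by dominated convergence, (\ref{low}) holds with $G(z)=g(z)(\sin\eps z/\eps z)^r$. Let $\eps\to0$ and take the supremum over $g$.
\eop

\subsection{The derivative in $L^p$}

For $0<\delta<(b-a)/2$ put
$$
 K_4(n,p,\delta)=\sup_{0\ne f\in E_n}\frac{\|f'\|_{L^p[a+\delta,\,b-\delta]}}{\|f\|_{L^p[a,b]}} .
$$
Erd\'elyi \cite{E00} proved that $K_4\le(2n-1)/\delta$ for $1\le p\le\infty$. The passage from the uniform norm to $L^p$ below is the standard one.

\begin{thm}\label{thm:Lp}
For $1\le p\le\infty$ we have $K_4(n,p,\delta)\le n/\delta$. Moreover, $\delta K_4(n,p,\delta)/n\to1$ as $n\to\infty$.
\end{thm}

\pf
Fix $A$ with $\#A=n+1$ and $0\in A$. By Theorem~\ref{thm:BS} and the Hahn--Banach theorem, the functional $f\mapsto f'(0)$ on $E(A)$ is represented by a measure $\mu$ on $[-\delta,\delta]$ of total variation at most $n/\delta$. The space $E(A)$ is translation invariant, so $f'(t)=\int f(t+s)\,d\mu(s)$ for all $t$. Minkowski's inequality gives the upper bound.

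For $p=\infty$ the limit follows from Theorem~\ref{thm:K1} with $y=a+\delta$. For $p<\infty$ take $y\in(a+\delta,b-\delta)$ and the functions $F_l((t-a)/(y-a))$ from Lemma~\ref{lem:approx}, with $r=2$ and $\tau(z)=\sin\xi z$. By Fatou's lemma,
$$
 \liminf_{n\to\infty}\frac{K_4}{n}\ge\frac1{(1+4\eps)(y-a)}\,\frac{\|G'\|_p}{\|G\|_p}.
$$
As $\eps\to0$, the last ratio tends to $\xi$. Indeed, the derivative of the factor $(\sin\eps x/\eps x)^2$ contributes $O(\eps)$ to it, and $|\sin|^p$ and $|\cos|^p$ have the same mean value. Finally let $\xi\to1$ and $y\to a+\delta$.
\eop

\subsection{Beyond the class $E_n$: shifted Gaussians}
\label{sec:gauss}

Let $\Gamma_n$ be the set of functions $\sum_{j=0}^na_je^{-(t-\lam_j)^2}$ with real $a_j$, $\lam_j$, and let
$$
 K_5(n,k)=\sup_{0\ne f\in\Gamma_n}\frac{\|f^{(k)}\|_\RR}{\|f\|_\RR}.
$$
Erd\'elyi \cite{E06} proved that $K_5(n,k)\le C_k\,n^{k/2}$. The class $\Gamma_n$ does not contain the nonzero constants, so the argument of Sect.~\ref{sec:proj} does not apply to it. Lemma~\ref{lem:R} does.

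\begin{thm}\label{thm:gauss}
For every $k\ge1$ we have $K_5(n,k)\sim(2\sqrt n)^k$ as $n\to\infty$.
\end{thm}

\pf
Let $f\in\Gamma_n$ and $\|f\|_\RR<1$. Apply Lemma~\ref{lem:R} to the exponential sum $e^{t^2}f(t)$, with $W(t)=e^{t^2}$ and $d=\sqrt n$. For the resulting polynomial $R$, consider
$$
 \log|R(z)|-2n\gamma(z/\sqrt n)-2\,\Re\big(z^2-z\sqrt{z^2-n}\big),
$$
where $\sqrt{z^2-n}\sim z$ at infinity. This function is subharmonic and bounded above outside $[-\sqrt n,\sqrt n]$, and it is nonpositive on this segment. Hence it is nonpositive everywhere. Putting $z=i\eta$, and using the translation invariance of $\Gamma_n$, we get
$$
 |f(x+i\eta)|\le2\exp\Big(n\arsinh\frac{|\eta|}{\sqrt n}+|\eta|\sqrt{n+\eta^2}\Big)
 \le2\exp\big(2|\eta|\sqrt{n+\eta^2}\big).
$$
So if $f_n\in\Gamma_n$ and $\|f_n\|_\RR\le1$, the functions $f_n(z/(2\sqrt n))$ are locally uniformly bounded, and their limits lie in the unit ball of $B_\infty$. Using translation invariance again, we conclude that $\limsup K_5/(2\sqrt n)^k\le1$.

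For the lower bound let $m$ be the largest even integer less than $n$. Let $w(t)$ be $e^{-t^2}$ times the Hermite polynomial of degree $m$ in $\sqrt2\,t$. Then $w''+Qw=0$ with $Q=4m+2-4t^2$. Put $\ph=w'$ and $H=\ph^2+Qw^2$. As in Lemma~\ref{lem:S}, $H'=Q'w^2$, so $H\le H(0)$ and $\|\ph\|_\RR^2\le H(0)$. Since $\ph(0)=0$,
$$
 \ph'(0)^2=(4m+2)H(0)\ge(4m+2)\|\ph\|_\RR^2 .
$$
We have $\ph=e^{-t^2}P(t)$ with $\deg P\le n$. So $\ph$ and its derivatives are uniform limits on $\RR$, as $\eps\to0$, of the functions $e^{-t^2}P((e^{\eps t}-1)/\eps)\in\Gamma_n$ and of their derivatives; the convergence is also locally uniform in $\CC$. By the first part of the proof and (\ref{eqcase}), with a suitable choice of signs, $\pm\ph(z/(2\sqrt n))/\|\ph\|_\RR\to\sin z$. Hence $\liminf K_5/(2\sqrt n)^k\ge1$.
\eop

\end{document}
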